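\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\lk}{(\bL,\bk)}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bex}{\overline{\mathrm{ex}}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Counting $k$-Uniform Vectors by Deleting a Sparse Row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Briggs and Pegden that, for large $r$,
a matrix of rank $r$ over $\F_q$ has at most $\binom rk(q-1)^k$ distinct columns
of weight $k$ (or $\binom{r+1}{k}$, if $q=2$ and $k$ is even). The proof is a
single induction on the rank. It gives their general theorem for lists of labels
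in any field, including uniqueness, and it needs only $r\ge 10k$. We also shorten
the proof of their result on columns with $k$ zeros.
\end{abstract}

\maketitle

\section{Introduction}

A simple graph whose cycle matroid has rank $r$ has at most $\binom{r+1}{2}$
edges. This is a statement about binary matrices with two nonzero entries in each
column, and it suggests a problem for every finite field $\F_q$ and every
\emph{weight}, or number of nonzero entries.

\begin{question}
How many distinct columns of weight $k$ fit in a matrix over $\F_q$ of rank
$\le r$, if the number of rows is unrestricted?
\end{question}

Write $\ex_q(r,k)$ for the answer. Briggs and Pegden \cite{BP} determined it for
large $r$, with a stated threshold of $2^{O_q(k^2)}$. We prove their formula with
a linear threshold:

\begin{theorem}\label{t.special}
For every $q$, every $k\ge1$ and every $r\ge 10k$,
\[
\ex_q(r,k)=
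\begin{cases}
\binom{r+1}{k} & \text{if $q=2$ and $k$ is even,}\\[2pt]
\binom rk(q-1)^k & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The binary problem was posed by Ahlswede, Aydinian and Khachatrian \cite{AAK},
who solved its analogue for $0/1$ vectors over the reals in every rank. The binary
formula was conjectured by Khachatrian (see \cite{ACKL,BP}) and by Kramer
\cite{Kramer}, who dealt with matrices having $r+1$ rows. Whether the threshold
could be made independent of $q$ was left open in \cite[Section 5]{BP}.

One can also prescribe the number of zeros.

\begin{question}
How many distinct columns with exactly $k$ zeros fit in a matrix over $\F_q$ of
rank $\le r$?
\end{question}

Write $\bex_q(r,k)$ for this number. The next result was proved in \cite{BP} for
$r\ge\max\{3q^2k,q^{1/2}k^{3/2}\}$.

\begin{theorem}\label{t.co}
Let $q\ge3$, $k\ge0$ and $r\ge\max\{1,2q^2k\}$. Then
\[
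\bex_q(r,k)=\binom rk(q-1)^{r-k}.
\]
If $k\ge1$, every extremal matrix has exactly $r$ rows.
\end{theorem}

The main theorem of \cite{BP} allows any field $\F$. Fix disjoint, nonempty,
finite \emph{lists} $L_1,\dots,L_s\subseteq\F\setminus\{0\}$ and positive integers
$k_1,\dots,k_s$, and put $\bL=(L_1,\dots,L_s)$, $\bk=(k_1,\dots,k_s)$ and
$k=\sum k_i$. An \emph{$\lk$-vector} is a vector of weight $k$ that takes $k_i$ of
its entries from $L_i$, for each $i$. The number of $\lk$-vectors of length $n$ is
\[
N(n)=c\binom nk,\qquad\text{where}\quad
c=\frac{k!}{k_1!\cdots k_s!}\prod_{i}|L_i|^{k_i}.
\]
Let $\ex_{\F,\bL}(r,\bk)$ be the largest number of distinct $\lk$-vectors that can
form the columns of a matrix of rank $\le r$.

\begin{theorem}\label{t.main}
Suppose that all the lists are singletons, or that none is. Then for $r\ge10k$,
\[
\ex_{\F,\bL}(r,\bk)=
\begin{cases}
N(r+1) & \text{if $L_i=\{\ell_i\}$ for all $i$ and $\sum k_i\ell_i=0$,}\\
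N(r) & \text{otherwise.}
\end{cases}
\]
Every extremal matrix has exactly $r+1$ nonzero rows in the first case, and
exactly $r$ in the second.
\end{theorem}

This contains both parts of \cite[Theorem 1.6]{BP}, which concern one list and
singleton lists respectively. (The condition printed there as $\ell\cdot1=0$
should read $k\ell=0$.) Remark \ref{r.mixed} extends the result to arbitrary
lists, with a larger threshold.

The only earlier proof we know is the one in \cite{BP}. It passes to an affine
version of the problem and inducts on both rank and weight. Having no base case
for the rank, it shows that the excess over the expected answer eventually falls
to zero, by analysing the matrices for which a recurrence is tight. Here the
weight stays fixed, and we induct on a weaker bound, of the form
$\max\{N(t),\frac9{10}N(t+1)\}$. A crude count gives the base case, and the
inductive step deletes the columns that meet a sparse row. For $t\ge10k$ the
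second term is smaller than the first, which gives the exact value and uniqueness
together.

The two tools are old. The crude count is the projection argument of
\cite[Lemma 2.1]{BP}, and the use of the sum of the rows comes from
\cite[Remark 3.2]{BP}. Choosing a sparse row is the averaging step in Johnson's
bound for constant weight codes \cite{Johnson} and in the argument of Katona,
Nemetz and Simonovits for Tur\'an densities \cite{KNS}. What we add is the
induction hypothesis that joins them. No result of these papers is assumed below.

Theorem \ref{t.special} is the case of the single list $\F_q\setminus\{0\}$. This
list is a singleton only for $q=2$, and then $k\cdot1=0$ exactly when $k$ is even.

\section{Preliminaries and Notation}

All matrices have distinct columns, and $|M|$ is the number of columns of $M$.
In this section and the next, all columns are $\lk$-vectors. For $n\ge k$ we have
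\begin{equation}\label{e.ratio}
\frac{N(n+1)}{N(n)}=\frac{n+1}{n+1-k},
\end{equation}
and this ratio is strictly decreasing in $n$.

A set of rows \emph{separates} $M$ if the columns remain distinct when restricted
to those rows. Rows that span the row space separate $M$. So do rows that span it
together with a constant vector: two columns that agree on them agree on every
row.

\begin{lemma}\label{l.base}
Let $m=4k-1$, and suppose that some set of at most $m$ rows separates $M$. Then
$|M|\le\frac9{10}N(m+2)$. If no list is a singleton, then
$|M|\le\frac9{10}N(m+1)$.
\end{lemma}

\begin{proof}
Let $c_j$ be the number of words of length $j$ over $\bigcup L_i$ with at most
$k_i$ letters from each $L_i$, so that $c_k=c$. A restricted column is determined
by the positions of its nonzero entries and the word that they spell. Hence
\begin{equation}\label{e.proj}
|M|\le\sum_{j=0}^k c_j\binom mj .
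\end{equation}
Put $\lambda=\min|L_i|$, and let $j<k$. A word counted by $c_j$ has room for a
letter from some list, so $c_{j+1}\ge\lambda c_j$. Also
$\binom m{j+1}/\binom mj=\frac{m-j}{j+1}\ge3$. Thus each term of \eqref{e.proj} is
at most $1/(3\lambda)$ times the next, and the last is $N(m)$. Summing the
geometric series gives $|M|\le\frac32N(m)$, and $|M|\le\frac65N(m)$ if
$\lambda\ge2$. Both claims follow, since by \eqref{e.ratio}
\[
N(m+1)=\tfrac43N(m),\qquad
N(m+2)=\tfrac{4k+1}{3k+1}\cdot\tfrac43N(m)\ge\tfrac53N(m).\qedhere
\]
\end{proof}

\section{The Weight-$k$ Proof}

\begin{lemma}\label{l.sparse}
If $t\ge k$ and $M$ has more than $t$ nonzero rows, then some of its columns form
a matrix $M'$ with
\[
\rank M'<\rank M\qquad\text{and}\qquad |M|\le\frac{N(t+1)}{N(t)}\,|M'|.
\]
\end{lemma}

\begin{proof}
There are $k|M|$ nonzero entries in $M$, so some nonzero row contains at most
$k|M|/(t+1)$ of them. Let $M'$ consist of the columns that vanish in this row.
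Then $|M'|\ge\frac{t+1-k}{t+1}|M|$, which is the required inequality by
\eqref{e.ratio}. A column that is nonzero in this row is outside the column space
of $M'$, so the rank has dropped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\delta=1$ in the first case of the theorem and $\delta=0$ in the second, and
put $f(t)=\ex_{\F,\bL}(t-\delta,\bk)$. The matrix of all $\lk$-vectors of length
$t$ has rank at most $t-\delta$, because its rows sum to zero when $\delta=1$. So
$f(t)\ge N(t)$. We show by induction that
\begin{equation}\label{e.ind}
f(t)\le\max\Big\{N(t),\ \tfrac9{10}N(t+1)\Big\}\qquad\text{for all }t\ge t_0,
\end{equation}
where $t_0=4k-1$ if no list is a singleton, and $t_0=4k$ if all are.

\smallskip
\noindent\textbf{Base case.} Let $\rank M\le t_0-\delta$. By Lemma \ref{l.base},
it is enough to separate $M$ by at most $4k-1$ rows. If no list is a singleton, or
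if $\delta=1$, then $\rank M\le4k-1$, and we take a maximal independent set of
rows. In the remaining case $\rank M\le4k$, and the sum of the rows is the constant
vector with entries $\sum k_i\ell_i\ne0$. At most $4k-1$ rows extend this vector
to a basis of the row space, and these rows separate $M$.

\smallskip
\noindent\textbf{Inductive step.} Let $t>t_0$ and $\rank M\le t-\delta$. If $M$
has at most $t$ nonzero rows, then $|M|\le N(t)$. If it has more, Lemma
\ref{l.sparse} and the induction hypothesis give
\begin{equation}\label{e.step}
|M|\le\frac{N(t+1)}{N(t)}f(t-1)
\le\max\Big\{\frac{N(t+1)N(t-1)}{N(t)},\ \tfrac9{10}N(t+1)\Big\}.
\end{equation}
The first term of this maximum is less than $N(t)$, as the ratio \eqref{e.ratio}
is strictly decreasing. This proves \eqref{e.ind}.

\smallskip
Now take $t=r+\delta\ge10k$. Then $N(t+1)/N(t)<\frac{10}9$ by \eqref{e.ratio}, so
the second term of the maximum in \eqref{e.step} is also less than $N(t)$. Thus a
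matrix of rank $\le r$ with more than $t$ nonzero rows has fewer than $N(t)$
columns. One with $n\le t$ nonzero rows has at most $N(n)$ columns. Hence
$f(t)=N(t)$, and every extremal matrix has exactly $t$ nonzero rows.
\end{proof}

\begin{remark}\label{r.mixed}
The theorem also holds when only some of the lists are singletons, provided $r$ is
large in terms of $c$ and $k$. Here $\delta=0$, and some word counted by $c_{k-1}$
can be completed in two ways, so $c_j\le c_{k-1}\le c-1$ for $j<k$. The bound
\eqref{e.proj} is valid for any $m$, and gives
\[
f(m)\le c\binom mk+(c-1)\sum_{j<k}\binom mj
<c\binom mk+c\binom m{k-1}=N(m+1)
\]
for large $m$. So $f(t_0)\le\theta N(t_0+1)$ for some $t_0\ge k$ and $\theta<1$
depending only on $c$ and $k$. The inductive step works with $\theta$ in place of
$\frac9{10}$, and the conclusion follows once $r>t_0$ and $\theta N(r+1)<N(r)$.
\end{remark}

\section{The $k$ Zeros Proof}

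This section is independent of the last. We keep the two cases of
\cite[Section 4]{BP}. In place of the exact hyperplane count and the LYM-type
inequality used there, we make one comparison of densities.

\begin{proof}[Proof of Theorem \ref{t.co}]
Let $X_j$ be the set of vectors in $\F_q^r$ with exactly $j$ zeros, so that
$|X_j|=\binom rj(q-1)^{r-j}$. For $1\le j\le k$,
\[
\frac{|X_{j-1}|}{|X_j|}=\frac{j(q-1)}{r-j+1}\le\frac{q-1}{2q^2-1}<\frac1{2q+1},
\]
and therefore
\begin{equation}\label{e.tail}
\sum_{j<k}|X_j|<\frac{|X_k|}{2q}.
\end{equation}

Among matrices with at most $r$ rows the maximum is $|X_k|$, and attaining it
takes exactly $r$ rows. So let $M$ have rank $\le r$, more than $r$ rows, and $k$
zeros in each column. Reorder the rows so that the first $r$ span the row space.
Every column then has the form $(x,g_1(x),\dots,g_h(x))$ with $x\in\F_q^r$, for
fixed linear forms $g_1,\dots,g_h$, where $h\ge1$. Let $U$ be the union of their
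kernels, and put $p_j=|X_j\cap U|/|X_j|$. In any column, either
$x\in X_k\setminus U$ or $x\in X_j\cap U$ for some $j<k$. Hence
\begin{equation}\label{e.zeros}
|M|\le(1-p_k)|X_k|+\sum_{j<k}p_j|X_j|.
\end{equation}
This settles $k=0$. For $k\ge1$ we show that $p_k>0$ and that $p_j\le2qp_k$ for
all $j<k$. Then \eqref{e.tail} and \eqref{e.zeros} give $|M|<|X_k|$, as required.

\smallskip
\noindent\textbf{Case 1: Some $g_i$ has at least two nonzero coefficients.} Say
that those of $x_1$ and $x_2$ are nonzero. A uniformly random $x\in X_k$ has
$x_1x_2\ne0$ with probability at least $1-2k/r\ge\frac23$. Condition on this event
and on the other coordinates. At least $q-2$ of the $(q-1)^2$ equally likely pairs
$(x_1,x_2)$ solve $g_i(x)=0$, since each value of $x_1$ determines $x_2$, and only
one value forces $x_2=0$. As $q\ge3$,
\[
p_k\ge\frac23\cdot\frac{q-2}{(q-1)^2}\ge\frac1{2q},
\]
and so $p_j\le1\le2qp_k$.

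\smallskip
\noindent\textbf{Case 2: Every $g_i$ has at most one nonzero coefficient.} If some
$g_i$ is zero, then every $p_j$ is $1$. Otherwise, let $J\ne\emptyset$ be the set
of coordinates that occur in the forms. Then $p_j$ is the probability that a random
$j$-subset of $\{1,\dots,r\}$ meets $J$, so $p_j\le p_k$ and $p_k>0$.
\end{proof}

\begin{remark}
The estimate in Case 1 also holds for $k=0$, and then \eqref{e.zeros} shows that
$M$ is not extremal. So in an extremal matrix with no zeros, every row is a
multiple of one of $r$ fixed rows. This recovers \cite[Corollary 2.3]{BP}.
\end{remark}

\section{Concluding Remarks and Questions}

The threshold in Theorem \ref{t.special} has the right order of magnitude. To see
this, let $k\ge3$ be odd, and append a row of ones to the matrix of all binary
vectors of length $r$ and weight $k-1$. The original rows sum to zero over $\F_2$,
so the new matrix has rank $\le r$. It has $\binom r{k-1}$ columns of weight $k$,
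which is more than $\binom rk$ for $k\le r\le2k-2$. Thus the constant $10$, which
we chose for easy arithmetic, cannot be replaced by anything less than $2$. Our
argument leaves the range between the two open.

\begin{question}
Does the formula of Theorem \ref{t.special} hold for every $q$ as soon as
$r\ge2k$?
\end{question}

In Theorem \ref{t.co} it is the dependence on $q$ that remains in doubt. As
observed in \cite{BP}, appending a zero to each vector of $X_{k-1}$ beats $X_k$
when $k\le r<qk-1$.

\begin{question}
Does Theorem \ref{t.co} hold for $r\ge Cqk$, for some absolute constant $C$?
\end{question}

\begin{thebibliography}{9}

\bibitem{AAK}
R.~Ahlswede, H.~Aydinian, and L.~Khachatrian.
\newblock Maximum number of constant weight vertices of the unit $n$-cube
contained in a $k$-dimensional subspace.
\newblock {\em Combinatorica}, 23(1):5--22, 2003.

\bibitem{ACKL}
A.~E. Ashikhmin, G.~D. Cohen, M.~Krivelevich, and S.~N. Litsyn.
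\newblock Bounds on distance distributions in codes of known size.
\newblock {\em IEEE Transactions on Information Theory}, 51(1):250--258, 2005.

\bibitem{BP}
J.~Briggs and W.~Pegden.
\newblock Extremal collections of $k$-uniform vectors.
\newblock {\em arXiv preprint arXiv:1801.09609}, 2018.

\bibitem{Johnson}
S.~M. Johnson.
\newblock A new upper bound for error-correcting codes.
\newblock {\em IRE Transactions on Information Theory}, 8(3):203--207, 1962.

\bibitem{KNS}
G.~Katona, T.~Nemetz, and M.~Simonovits.
\newblock On a problem of Tur\'an in the theory of graphs (in Hungarian).
\newblock {\em Matematikai Lapok}, 15:228--238, 1964.

\bibitem{Kramer}
J.~B. Kramer.
\newblock On the most weight $w$ vectors in a dimension $k$ binary code.
\newblock {\em The Electronic Journal of Combinatorics}, 17(1):\#R142, 2010.

\end{thebibliography}

\end{document}
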